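\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Equally Weighted Particle Representations of Polynomial Cost\\
for a class of Nonlinear Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The normalised solution of the Zakai equation is approximated by equally
weighted particles at a cost that is polynomial in the dimension, the time
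horizon and the inverse accuracy. The structural assumption is that the map
from the signal noise to the noiseless observation is linear up to a term whose
Lipschitz constant is logarithmically small. No convexity, smoothness, locality
or product structure is required, and the bound on the nonlinearity is
necessary up to logarithmic factors. The proof rests on a dimension-free
inequality for conditional distributions. The same inequality gives approximate
solutions, of dimension-free energy, to the equation that defines the
McKean--Vlasov drift of Crisan and Xiong.
\end{abstract}

\section{Introduction}

On a probability space $(\Omega,\mathcal F,P)$, consider a signal $\xi$ in
$\R^d$ and an observation $W$ in $\R^m$ given, for $0\le t\le T$, by
\begin{equation}\label{model}
\xi_t=z_0+\sigma_0U+\int_0^tb(\xi_s)\,ds+\sigma B_t,\qquad
W_t=\int_0^t\beta(\xi_s)\,ds+V_t .
\end{equation}
Here $U$ is a standard Gaussian vector, $B$ and $V$ are Wiener processes, and
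the three are independent. The $d\times d$ matrices $\sigma_0,\sigma$ are
constant and may be singular. The conditional distribution $\bar\vartheta_t$ of
$\xi_t$ given $(W_s)_{s\le t}$ is obtained by normalising the solution of the
Zakai equation
\[
\vartheta_t(\varphi)=\vartheta_0(\varphi)+\int_0^t\vartheta_s(L\varphi)\,ds
+\sum_{j=1}^m\int_0^t\vartheta_s(\beta^j\varphi)\,dW^j_s ,
\]
where $L$ is the generator of $\xi$.

The classical particle approximation of $\bar\vartheta_t$ uses independent
copies of the signal, weighted by their likelihoods. The weights degenerate
exponentially fast, both in time and in the dimension. Branching removes the
first defect under mixing assumptions \cite{dmm}, but not the second
\cite{bbl}.

Crisan and Xiong \cite{cx} proposed to steer the particles instead of weighting
them. Their McKean--Vlasov drift is a vector field $K$ that solves
\begin{equation}\label{gain}
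\mu\big(\varphi\,(u-\mu(u))\big)=\mu(K\cdot\nabla\varphi)
\quad\text{for all test functions }\varphi,
\end{equation}
where $\mu$ is the current conditional distribution and $u$ is the rate of
change of the log-likelihood. The feedback particle filter \cite{ymm} rests on
the same equation, and there $K$ is called the gain. A principal hope attached
to such methods is that they avoid the exponential dependence on the dimension
\cite{skp}. The difficulty, however, reappears in (\ref{gain}). Its solvability
is usually deduced from a Poincar\'e inequality for the filter \cite{lmmr,prs},
and the error bounds for particle approximations of $K$ deteriorate with the
dimension \cite{tm}.

Polynomial bounds are known when the conditional distribution has special
structure: product form \cite{bcj}, weak local interactions \cite{rvh}, global
or local log-concavity \cite{nr,nw}, or an explicit mean-field form \cite{mw}.
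Ensemble Kalman filters and their transport variants converge to their own
mean-field limits \cite{jbhm}, which are in general biased. For the ensemble
Kalman filter the bias is controlled when the coefficients are close to affine
ones in the supremum norm \cite{cmsv}.

In this paper we show that equally weighted particles have polynomial cost on a
class of models with none of these structures. Let $\cG$ be the map that sends
the initial noise and the driving noise to the path $\beta(\xi)$. Suppose that
$\cG=\cH+r$, where $\cH$ is linear with $1+\|\cH\|^2\le\kappa$, and $r$ is an
\emph{arbitrary} $\eps$-Lipschitz map. Let $\Lambda$ bound $d$, $m$, $T$ and
the size of the coefficients. Our main result (Theorem \ref{main}) states that
if
\begin{equation}\label{small}
\eps\le\frac{c}{\kappa^2\log^2(\Lambda/\delta)},\qquad\text{or if }\ \cH=0\
\text{ and }\ \eps\le\frac{c}{\sqrt{\log(\Lambda/\delta)}},
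\end{equation}
then there are particles $\xi^1,\dots,\xi^n$, each requiring at most
$(\Lambda/\delta)^C$ runs of the model, such that
\begin{equation}\label{rate}
E\Big|\frac1n\sum_{p=1}^n\varphi(\xi^p_t)-\bar\vartheta_t(\varphi)\Big|
\le\delta+\frac1{\sqrt n}
\qquad\text{whenever }|\varphi|\le1,\ \Lip\varphi\le1 .
\end{equation}
Throughout, $c$ and $C$ denote positive absolute constants, which may change
from line to line. In the other direction, no algorithm that accesses the model
through evaluations has polynomial cost for $\eps=(\log d)^3$
(Proposition \ref{lower}).

Condition (\ref{small}) does not make the filter close to a Gaussian one. With
$q$ observed coordinates, $r$ can move the data by about $\eps\sqrt q$ standard
deviations of the noise. Perturbation arguments that hold the data fixed
therefore lose a factor exponential in $\eps^2q$, and they stop near
$\eps=q^{-1/2}$. We know of no earlier polynomial bound beyond that scale for
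general Lipschitz nonlinearities. For fixed data the loss is real. If
$r(x)=\eps|x_1|v$ with $|v|=1$, the prior is standard Gaussian and the datum is
$\sqrt q\,v$, then the posterior has two modes separated by a barrier of order
$\eps^2q$. We must therefore use the fact that the data come from the model.

The proof has three steps. First we replace (\ref{model}) by a
finite-dimensional problem $Y=G(X)+N$ with $X$ and $N$ Gaussian. Next we prove
a dimension-free inequality which says that (\ref{gain}) is solvable for the
law of $X$ given $Y$, up to an error smaller than any power of $\eps$. This is
the new ingredient. Finally we let each particle remember its driving noise and
adjust it by Metropolis moves as the observations arrive. The gain is never
computed: its existence is what makes the particles follow the filter.

Tracking a filter with a Markov chain is an old idea \cite{mprp,nr}. The way in
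which we add up the errors follows analyses of annealing \cite{hmrw,xgp}, and
our inequality is a variant of the weak Poincar\'e inequalities of \cite{rw}.

\section{The discrete representation of $\bar\vartheta_t$}

For $(u,v)\in\R^d\times L^2([0,T];\R^d)$, let $z$ solve
\begin{equation}\label{ode}
\dot z=b(z)+\sigma v,\qquad z(0)=z_0+\sigma_0u,
\end{equation}
and put $\cG(u,v)=\beta(z(\cdot))\in L^2([0,T];\R^m)$. A \emph{run of the
model} is one evaluation of $z$ and $\cG(u,v)$. We impose two conditions.

\medskip\noindent
\textbf{NL}: There is a linear map $\cH$ with $1+\|\cH\|^2\le\kappa$ such that
$\cG-\cH$ is $\eps$-Lipschitz for the Hilbert norms. If $\cH=0$ we take
$\kappa=1$.

\medskip\noindent
\textbf{PS}: There is $\gamma\ge0$ such that
$\langle b(z)-b(z'),z-z'\rangle\le\gamma|z-z'|^2$. The number $\Lambda\ge2$
bounds $d$, $m$, $T$, $\kappa$, $e^{\gamma T}$, $|z_0|$, $|b(0)|$,
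$|\beta(0)|$, $\|\sigma\|$, $\|\sigma_0\|$, $\Lip b$ and $\Lip\beta$.

\begin{remark}\label{examples}
Suppose that $\langle b(z)-b(z'),z-z'\rangle\le-\lambda|z-z'|^2$ with
$\lambda>0$. By the inequalities of Gronwall and Young, $(u,v)\mapsto z$ is
Lipschitz into $L^2$ with constant
$a=\|\sigma_0\|/\sqrt{2\lambda}+\|\sigma\|/\lambda$. So \textbf{NL} holds with
$\cH=0$ and $\eps=a\Lip\beta$, however nonlinear the drift is.

Suppose in addition that $b(z)=Az+b_1(z)$ and $\beta(z)=A'z+\beta_1(z)$, with
$\langle Az,z\rangle\le-\lambda|z|^2$. Take for $\cH$ the map of the linear
model $(A,A')$ with $z_0=0$. Variation of constants gives \textbf{NL} with
\[
\kappa=1+a^2\|A'\|^2,\qquad
\eps=a\big(\Lip\beta_1+\lambda^{-1}\|A'\|\Lip b_1\big).
\]
These values do not depend on $d$, $m$ or $T$.
\end{remark}

Fix an integer $J$ and put $\tau=T/J$, $t_i=i\tau$ and $D=d(J+1)$. For
$x=(x_0,\dots,x_J)\in\R^D$, let $z^\tau_t(x)$ solve (\ref{ode}) with $u=x_0$
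and $v=\tau^{-1/2}x_i$ on $(t_{i-1},t_i]$. Define
\[
G_i(x)=\tau^{-1/2}\int_{t_{i-1}}^{t_i}\beta(z^\tau_s(x))\,ds,\qquad
Y_i=\tau^{-1/2}(W_{t_i}-W_{t_{i-1}}),
\]
and define probability measures on $\R^D$ by
\[
\pi_i(dx)\propto\exp\Big(-\tfrac12|x|^2-\tfrac12\sum_{l\le i}|Y_l-G_l(x)|^2\Big)dx,
\qquad 0\le i\le J.
\]
Let $X$ be the standard Gaussian vector with $X_0=U$ and
$X_i=\tau^{-1/2}(B_{t_i}-B_{t_{i-1}})$. Let $P^\tau$ be the law of $(U,B,W)$
obtained when the drift of $W$ on $(t_{i-1},t_i]$ is replaced by
$\tau^{-1/2}G_i(X)$. Under $P^\tau$ we have $Y_i=G_i(X)+N_i$, where the $N_i$
are independent standard Gaussian vectors, independent of $X$. Moreover $\pi_i$
is then the conditional law of $X$ given $(W_s)_{s\le t_i}$.

We write $\|\mu-\nu\|_\TV=\sup_A|\mu(A)-\nu(A)|$, and $\|\mu\|_\BL$ for the
supremum of $|\mu(\varphi)|$ over $|\varphi|\le1$, $\Lip\varphi\le1$.

\begin{proposition}\label{discrete}
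Assume \textbf{\textup{NL+PS}} and $\tau\le\Lambda^{-C}$, and let $1\le i\le J$.

\noindent i. The map $(G_1,\dots,G_i)$ is the sum of a linear map $H$ with
$\|H\|\le\|\cH\|$ and an $\eps$-Lipschitz map.

\noindent ii. $E\exp(8|G_i(X)|^2)\le2$.

\noindent iii. Let $\nu$ be a probability measure on $\R^D$ that depends
measurably on $Y_1,\dots,Y_i$, and let $\tilde\vartheta$ be its image under
$z^\tau_{t_i}$. Then
\[
E\|\tilde\vartheta-\bar\vartheta_{t_i}\|_\BL
\le2E^\tau\|\nu-\pi_i\|_\TV+\Lambda^C\sqrt\tau .
\]
\end{proposition}

\begin{proof}
i. The map $x\mapsto(u,v)$ is a linear isometry, and the components of the
$G_l$ are coefficients of $\cG(u,v)$ in an orthonormal system.

ii. Let $z$ solve the signal equation with $B$ replaced by a continuous path
$w$, $w_0=0$. Then $y=z-\sigma w$ satisfies $\dot y=b(y+\sigma w)$. For two
such paths,
\[
\tfrac d{dt}|y|\le\gamma|y|+|b(\sigma w)|,\qquad
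\tfrac d{dt}|y-y'|\le\gamma|y-y'|+\Lambda^2|w-w'| .
\]
The process $z^\tau(X)$ corresponds to the piecewise linear interpolation
$B^\tau$ of $B$. By the first inequality, $|\xi_t|$ and $|z^\tau_t(X)|$ are at
most $\Lambda^CR$, where $R=1+|U|+\sup_{s\le T}|B_s|$. Hence
$|G_i(X)|^2\le\tau\Lambda^CR^2$. The reflection principle and Jensen's
inequality give $E\exp(cR^2/\Lambda^2)\le2$, and ii follows.

iii. We have $E|B_t-B^\tau_t|^2\le d\tau$, so the second inequality gives
$E|\xi_t-z_t^\tau(X)|^2\le\Lambda^C\tau$. Also
$E|\xi_t-\xi_s|^2\le\Lambda^C\tau$ for $|t-s|\le\tau$. Thus the two drifts of
$W$ differ by at most $\Lambda^C\sqrt\tau$ in $L^2(dt\otimes P)$. Apply the
Cameron--Martin formula conditionally on $(U,B)$, and then Pinsker's
inequality. This gives $\|P-P^\tau\|_\TV\le\Lambda^C\sqrt\tau$ for the laws of
$(U,B,W)$.

Let $\pi_i'$ be the conditional law of $X$ given $(W_s)_{s\le t_i}$ under $P$.
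Its image under $z^\tau_{t_i}$ is at expected $\BL$ distance at most
$E|\xi_{t_i}-z^\tau_{t_i}(X)|$ from $\bar\vartheta_{t_i}$. Furthermore
\begin{align*}
E\|\pi_i'-\pi_i\|_\TV&\le2\|P-P^\tau\|_\TV,\\
E\|\nu-\pi_i\|_\TV&\le E^\tau\|\nu-\pi_i\|_\TV+\|P-P^\tau\|_\TV .
\end{align*}
The triangle inequality completes the proof.
\end{proof}

\section{The gain}

In this section $X\in\R^D$ and $N\in\R^q$ are independent standard Gaussian
vectors of arbitrary dimensions, and
\[
Y=G(X)+N,\qquad G(x)=Hx+r(x),\qquad 1+\|H\|^2\le\kappa,\qquad\Lip r\le\eps .
\]
For random variables, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to
$L^2$, with the Euclidean norm on vectors and tensors. For a random vector $Z$,
let $\cP_k(Z)$ be the space of polynomials in $Z$ of degree at most $k$.

We use two standard facts about the Hermite decomposition $\Psi=\sum_j\Psi_j$
of a function of a standard Gaussian vector (see \cite{janson}). They also hold
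with other, independent variables kept fixed.

\begin{itemize}
\item The gradient lowers the degree by one, and
$\|\nabla\Psi\|^2=\sum_jj\|\Psi_j\|^2$. In particular
$\|\Psi-E\Psi\|\le\|\nabla\Psi\|$, which is the Poincar\'e inequality.
\item Identify the functions of Hermite degree $j$ with symmetric $j$-tensors.
Conditioning on the projection of the Gaussian vector onto a subspace acts on
them as the $j$-th tensor power of that projection.
\end{itemize}

Although $Y$ is far from $HX+N$, the polynomials of low degree in these two
vectors span almost the same space.

\begin{lemma}\label{poly}
Let $k\ge1$. Put $\theta=4kε$ in general; if $H=0$ one may instead put
$\theta=\eps\sqrt k$. Suppose $\theta\le1/2$. Then for every
$\phi\in\cP_k(HX+N)$ there is $\Gamma\in\cP_k(Y)$ with
$\|\phi-\Gamma\|\le2\theta\|\phi\|$.
\end{lemma}

\begin{proof}
Let $\Sigma=I+HH^\top$ and $S=\Sigma^{-1/2}(HX+N)$. Complete $S$ to orthonormal
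coordinates $(S,Z)$ of $(X,N)$. Then $Y'=\Sigma^{-1/2}Y$ has the form
$S+r'(S,Z)$ with $\Lip r'\le\eps$. Let $\Pi$ be the orthogonal projection onto
$\cP_k(S)$. It suffices to prove that
\begin{equation}\label{near}
\|\Gamma-\Pi\Gamma\|\le\theta\|\Gamma\|\qquad\text{for all }\Gamma\in\cP_k(Y).
\end{equation}
Indeed, $Y$ has a density, so $\cP_k(Y)$ and $\cP_k(S)$ have the same
dimension. By (\ref{near}), $\Pi$ is then a bijection between them whose
inverse has norm at most $2$.

Let $\Gamma=g(Y')$ for a polynomial $g$, possibly vector-valued, and put
$\Gamma'=(\nabla g)(Y')$. The chain rule gives
\begin{equation}\label{chain}
\|\nabla_S\Gamma-\Gamma'\|\le\eps\|\Gamma'\|,\qquad
\|\Gamma-E[\Gamma|S]\|\le\|\nabla_Z\Gamma\|\le\eps\|\Gamma'\|.
\end{equation}
If $H=0$, then $S=N$ and $\Gamma$ has degree at most $k$ in $N$. Hence
$\Pi\Gamma=E[\Gamma|S]$ and
$\|\Gamma'\|=\|\nabla_N\Gamma\|\le\sqrt k\|\Gamma\|$, which gives (\ref{near})
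with $\theta=\eps\sqrt k$.

In general, let $Q_j$ project onto the functions that have degree at most $j$
in $S$ and depend arbitrarily on $Z$. Let $a_j(\Psi)\in[0,\pi/2]$ be the angle
between $\Psi\neq0$ and the range of $Q_j$. We claim that
\[
a_j(\Gamma)\le j\arcsin\eps\qquad\text{if }\deg g\le j\le k .
\]
Note that $k\arcsin\eps\le2k\eps\le1/4$. The claim is clear for constant $g$.
Otherwise, the induction hypothesis for $\Gamma'$ and (\ref{chain}) give
$a_{j-1}(\nabla_S\Gamma)\le j\arcsin\eps$. Now
$\nabla_SQ_j=Q_{j-1}\nabla_S$. The operator $\nabla_S$ multiplies norms by at
most $\sqrt j$ on the range of $Q_j$, and by at least $\sqrt{j+1}$ on its
orthogonal complement. Therefore
\[
\tan a_j(\Gamma)=\frac{\|(I-Q_j)\Gamma\|}{\|Q_j\Gamma\|}
\le\frac{\|(I-Q_{j-1})\nabla_S\Gamma\|}{\|Q_{j-1}\nabla_S\Gamma\|}
=\tan a_{j-1}(\nabla_S\Gamma),
\]
which proves the claim. In particular
$\|\Gamma-Q_k\Gamma\|\le2k\eps\|\Gamma\|$. We also obtain
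\[
\sqrt k\,\|\Gamma\|\ge\|Q_{k-1}\nabla_S\Gamma\|
\ge\cos(1/4)(1-\eps)\|\Gamma'\|\ge\tfrac12\|\Gamma'\| ,
\]
so $\|\Gamma-E[\Gamma|S]\|\le2\eps\sqrt k\|\Gamma\|$ by (\ref{chain}). Since
$\Pi$ is the product of the commuting projections $Q_k$ and $E[\,\cdot\,|S]$,
(\ref{near}) follows.
\end{proof}

Let $\cO$ be the Ornstein--Uhlenbeck operator at time $s>0$, acting on $N$
only:
\[
\cO\Psi(x,n)=E\,\Psi\big(x,e^{-s}n+\sqrt{1-e^{-2s}}\,N\big).
\]
It is self-adjoint, and it multiplies the component of degree $j$ in $N$ by
$e^{-sj}$. Call $F$ \emph{admissible} if $F(x,y)=F_0(x,y)+g(y)$, where
$g(Y)\in L^2$ and $F_0$ is bounded, measurable and $C^1$ in $x$ with bounded
gradient. We identify $F$ with the random variable $F(X,Y)$. We write
$\nabla_x$ for the gradient at fixed $y$, and $\nabla_X$ for the gradient at
fixed $N$.

Given $\ell\ge1$, we shall assume:

\medskip\noindent
\textbf{SN}: Either $\eps\le c_0(\kappa\ell)^{-2}$, and we put
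$s=(\kappa\ell)^{-1}$; or $H=0$, $\kappa=1$ and $\eps\le c_0\ell^{-1/2}$, and
we put $s=1$. In both cases $k=\lceil64\kappa\ell/s\rceil$.

\begin{theorem}\label{key}
There are absolute constants $c_0,C_0>0$ such that, under
\textbf{\textup{SN}}, every admissible $F$ orthogonal to $\cP_k(Y)$ satisfies
\[
\|\cO F\|\le C_0\|\nabla_xF\|+e^{-\ell}\|F\| .
\]
\end{theorem}

The idea is to compare two neighbouring experiments. If $\nabla_xF$ is small,
then $\cO F$ is almost a function of the more accurate observation
$e^sG(X)+N$. It is also orthogonal to the polynomials in the less accurate
observation $e^{-s}G(X)+N$. For a function of low degree, these two properties
are incompatible.

\begin{proof}
Put $\Phi=\cO F$ and $\alpha=\|\Phi\|$. We may assume $\alpha>e^{-\ell}\|F\|$.
Let $\theta$ be as in Lemma \ref{poly}, with $\theta=4k\eps$ in the first case
of \textbf{SN} and $\theta=\eps\sqrt k$ in the second. In both cases
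\[
s\le1,\qquad ks^2\le65,\qquad\eps\sqrt k\le\theta\le260c_0 .
\]

\noindent\textbf{1.} Let $\alpha_j$ be the norm of the component of $\Phi$ of
degree $j$ in $N$. By Jensen's inequality,
\[
e^{2\ell}\alpha^2\ge\|F\|^2=\sum_je^{2sj}\alpha_j^2
\ge\alpha^2\exp\Big(2s\,\alpha^{-2}\sum_jj\alpha_j^2\Big).
\]
Thus $\|\nabla_N\Phi\|^2\le\ell\alpha^2/s$. Since $e^{2s}\le8$,
\begin{equation}\label{freq}
\kappa e^{2s}\|\nabla_N\Phi\|^2\le k\alpha^2/8 .
\end{equation}

\noindent\textbf{2.} We have $\Phi=F^*(X,G(X)+e^{-s}N)$, where
$F^*(x,y)=EF(x,y+\sqrt{1-e^{-2s}}N)$. For bounded $F$ the function $F^*$ is
$C^1$ with bounded gradient, and the chain rule gives
\[
\nabla_X\Phi=\cO(\nabla_xF)+e^s\nabla G(X)^\top\nabla_N\Phi .
\]
This identity extends to all admissible $F$ by truncating $g$, because
$\nabla_N\cO$ is bounded on $L^2$. Hence the full gradient of $\Phi$ is
\[
\nabla\Phi=\big(e^sH^\top\nabla_N\Phi,\ \nabla_N\Phi\big)+(\omega,0),\qquad
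\omega=\cO(\nabla_xF)+e^s\nabla r(X)^\top\nabla_N\Phi .
\]
From (\ref{freq}),
\begin{equation}\label{omega}
\|\omega\|\le\|\nabla_xF\|+\theta\alpha,\qquad
\|\nabla\Phi\|^2\le k\alpha^2/4+2\|\omega\|^2 .
\end{equation}

Define subspaces of $\R^{D+q}$ by
$E_\pm=\{(e^{\pm s}H^\top v,v):v\in\R^q\}$. The projection of $(X,N)$ onto
$E_\pm$ is an invertible linear function of $e^{\pm s}HX+N$. Let
$\psi=E[\Phi\,|\,e^sHX+N]$, and write $\psi=\psi'+\psi''$, where $\psi'$
collects the terms of total Hermite degree at most $k$. The first term of
$\nabla\Phi$ lies in $E_+$. The Poincar\'e inequality in the directions
orthogonal to $E_+$, together with (\ref{omega}), therefore gives
\begin{equation}\label{split}
\|\Phi-\psi\|\le\|\omega\|,\qquad
\|\psi''\|^2\le\|\nabla\Phi\|^2/k\le\alpha^2/4+\|\omega\|^2 .
\end{equation}

\noindent\textbf{3.} If $g$ is a polynomial of degree at most $k$, then
\[
\cO\big[g(e^{-s}G(X)+N)\big]=g^*(Y),\qquad
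g^*(y)=E\,g\big(e^{-s}y+\sqrt{1-e^{-2s}}N\big),
\]
and $g^*$ is again a polynomial of degree at most $k$. Since $\cO$ is
self-adjoint, $\Phi$ is orthogonal to $\cP_k(e^{-s}G(X)+N)$. Let $\Pi_-$ be the
projection onto $\cP_k(e^{-s}HX+N)$. Lemma \ref{poly}, applied to $e^{-s}G$,
shows that
\begin{equation}\label{minus}
\|\Pi_-\Phi\|\le2\theta\alpha .
\end{equation}

\noindent\textbf{4.} Let $v$ run through an orthonormal eigenbasis of
$HH^\top$. The vectors $(e^{\pm s}H^\top v,v)$ belonging to different $v$ are
orthogonal. The two that belong to the same $v$ make the angle
\[
\arctan(e^s|H^\top v|)-\arctan(e^{-s}|H^\top v|)\le s .
\]
So the projection from $E_+$ to $E_-$ multiplies lengths by at least
$\cos s\ge e^{-s^2}$. Passing to tensor powers,
\[
\|\Pi_-\psi'\|\ge e^{-ks^2}\|\psi'\|\ge e^{-65}\|\psi'\| .
\]
On the other hand $\Pi_-\psi''=0$. Hence (\ref{split}) and (\ref{minus}) give
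$\|\psi'\|\le e^{65}(2\theta\alpha+\|\omega\|)$. Combining this with
(\ref{split}) and (\ref{omega}),
\[
\alpha^2=\|\Phi-\psi\|^2+\|\psi'\|^2+\|\psi''\|^2
\le\big(\tfrac14+C\theta^2\big)\alpha^2+C\|\nabla_xF\|^2 .
\]
Choose $c_0$ so small that $\theta\le1/2$ and $C\theta^2\le1/4$. Then
$\alpha\le C_0\|\nabla_xF\|$.
\end{proof}

Before turning to the particles, we record what the theorem says about
(\ref{gain}). Let $\pi$ be the conditional law of $X$ given $Y$.

\begin{corollary}\label{cor}
Assume \textbf{\textup{SN}} and let $u=u(X)\in L^2$.

\noindent i. There are $K=K(X,Y)$ and $w=w(X,Y)$ with $\|K\|\le C_0\|u\|$ and
$\|w\|\le e^{-\ell}\|u\|$ such that, for every $\varphi\in C^1_b(\R^D)$, almost
surely,
\[
\pi\big(\varphi\,(u-\pi(u))\big)=\pi(K\cdot\nabla\varphi)+\pi(w\varphi).
\]

\noindent ii. There is $\Gamma\in\cP_k(Y)$ with
$\|\pi(u)-\Gamma\|\le e^{-\ell}\|u\|$.
\end{corollary}

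\begin{proof}
Since $\cO u=u$, every $F$ as in Theorem \ref{key} satisfies
\begin{equation}\label{dual}
|\langle u,F\rangle|\le\|u\|\big(C_0\|\nabla_xF\|+e^{-\ell}\|F\|\big).
\end{equation}
i. By the Hahn--Banach theorem there are $K$ and $w$ with the stated bounds
such that $\langle u,F\rangle=\langle K,\nabla_xF\rangle+\langle w,F\rangle$
for all admissible $F$ with $\pi(F)=0$. We may replace $w$ by $w-\pi(w)$. Now
take $F=(\varphi(X)-\pi(\varphi))\chi(Y)$ with $\chi$ bounded.

ii. Let $\Gamma$ be the projection of $u$ onto $\cP_k(Y)$, and put
$F=\pi(u)-\Gamma$. Then $F\perp\cP_k(Y)$, $\nabla_xF=0$ and
$\langle u,F\rangle=\|F\|^2$. Apply (\ref{dual}).
\end{proof}

\section{The particle process}

Put
\[
\eta=e^{-2\ell}\big(\kappa(D+mJ)\big)^{-4},\qquad M=\lceil e^{2\ell}/\eta\rceil .
\]
Let $\mathcal K_i$ be the lazy Metropolis kernel for $\pi_i$. From $x$, it
proposes $x'=x+\sqrt\eta\,\zeta$ with $\zeta$ standard Gaussian, and it accepts
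with probability $\frac12a(x,x')$, where
$a(x,x')=\min\{1,\pi_i(x')/\pi_i(x)\}$.

A particle starts from a standard Gaussian vector $x^{(0)}\in\R^D$. At time
$t_i$ it makes $M$ steps of $\mathcal K_i$, which take it from $x^{(i-1)}$ to
$x^{(i)}$. Its position in the state space is then $z^\tau_{t_i}(x^{(i)})$. The
construction is adapted to the observations, and it needs at most $J(M+1)$ runs
of the model. The conditional law of $x^{(i)}$ given $W$ is
$\nu_i=\pi_0\mathcal K_1^M\cdots\mathcal K_i^M$.

\begin{proposition}\label{track}
Assume \textbf{\textup{NL+PS+SN}} and $\tau\le\Lambda^{-C}$. Then
\[
E^\tau\|\nu_i-\pi_i\|_\TV\le CJe^{-\ell/2},\qquad i\le J .
\]
\end{proposition}

\begin{proof}
We work under $P^\tau$. Put $\Delta_i=\|\pi_{i-1}\mathcal K_i^M-\pi_i\|_\TV$.
Markov kernels contract total variation, so
$\|\nu_i-\pi_i\|_\TV\le\Delta_1+\dots+\Delta_i$. It is therefore enough to show
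that $E\Delta_i\le Ce^{-\ell/2}$. Fix $i$. By Proposition \ref{discrete}, the
previous section applies to $G=(G_1,\dots,G_i)$ and $Y=(Y_1,\dots,Y_i)$.

\smallskip\noindent\textbf{1.} Let $A=A(Y)$ be the set on which the density of
$\pi_{i-1}\mathcal K_i^M$ exceeds that of $\pi_i$, and put
\[
F(\cdot,Y)=\mathcal K_i^M1_A-\pi_i(A).
\]
Then $F$ is jointly measurable, $\pi_i(F)=0$ and $\pi_{i-1}(F)=\Delta_i$. Both
$|F|$ and the oscillation of $F$ in $x$ are at most $1$.

We have $\pi_{i-1}=u\,\pi_i/\pi_i(u)$, where
$u(x,y)=\exp(-y_i\cdot G_i(x)+\frac12|G_i(x)|^2)$. As a random variable,
\[
u=\exp\big(-N_i\cdot G_i(X)-\tfrac12|G_i(X)|^2\big).
\]
Hence $u=\cO\tilde u$, where $\tilde u$ is the same expression with $e^sG_i$ in
place of $G_i$. By Proposition \ref{discrete},
\[
E\tilde u^2=E\exp(e^{2s}|G_i(X)|^2)\le2,\qquad Eu^{-1}=E\exp|G_i(X)|^2\le2 .
\]
Conditioning on $Y$ gives
\[
E[u\Delta_i]=E[\pi_i(u)\pi_{i-1}(F)]=E[uF]=\langle\tilde u,\cO F\rangle .
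\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{delta}
(E\Delta_i)^2\le E[u^{-1}]\,E[u\Delta_i]\le2\sqrt2\,\|\cO F\| .
\end{equation}

\noindent\textbf{2.} Let $X'=X+\sqrt\eta\,\zeta$, with $\zeta$ independent of
$(X,N)$, and put
\[
\mathcal D=E\big(F(X',Y)-F(X,Y)\big)^2 .
\]
The operator $\mathcal K_i$ is self-adjoint on $L^2(\pi_i)$ with spectrum in
$[0,1]$, and $\lambda^{2M}(1-\lambda)\le1/(2M)$ on that interval. Hence
\[
E\big[a(X,X')(F(X',Y)-F(X,Y))^2\big]
=4E\,\pi_i\big(F\,(I-\mathcal K_i)F\big)\le2/M .
\]
Since $\Lip G\le2\sqrt\kappa$, we also have
\[
|\log\pi_i(X')-\log\pi_i(X)|\le C\kappa\sqrt\eta\,(|X|^2+|N|^2+|\zeta|^2).
\]
Markov's inequality for the fourth moment shows that $a(X,X')<1/e$ has
probability at most $C\eta^2\kappa^4(D+mJ)^4=C\eta e^{-2\ell}$. Therefore
\[
\mathcal D\le2e/M+C\eta e^{-2\ell}\le C\eta e^{-2\ell}.
\]

\noindent\textbf{3.} Let $F_\eta(x,y)=EF(x+\sqrt\eta\,\zeta,y)$ and
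$\tilde F=F_\eta-\pi_i(F_\eta)$. Then $\tilde F$ is admissible,
$\pi_i(\tilde F)=0$, $\|\tilde F\|\le1$, and
$\|F-\tilde F\|\le\|F-F_\eta\|\le\sqrt{\mathcal D}$. Moreover
\[
\nabla_xF_\eta(x,y)
=\eta^{-1/2}E\big[\zeta\,\big(F(x+\sqrt\eta\,\zeta,y)-F(x,y)\big)\big],
\]
so Bessel's inequality gives $\|\nabla_x\tilde F\|^2\le\mathcal D/\eta$. By
Theorem \ref{key},
\[
\|\cO F\|\le\sqrt{\mathcal D}+C_0\sqrt{\mathcal D/\eta}+e^{-\ell}\le Ce^{-\ell}.
\]
Inserting this in (\ref{delta}) completes the proof.
\end{proof}

\section{Necessity of a bound on the nonlinearity}

The inverse power of the logarithm in (\ref{small}) cannot be replaced by an
arbitrary positive power. The construction below hides a permutation in the
orthants, in the spirit of \cite{gjppx}.

\begin{proposition}\label{lower}
For all large $d$ there is a family of models, differing only in $\beta$, that
satisfy \textbf{\textup{PS}} with $\Lambda=d$ and \textbf{\textup{NL}} with
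$\cH=0$ and $\eps\le(\log d)^3$, and that have the following property. Suppose
that a randomised algorithm sees $W$, evaluates $\beta$ at most $Q$ times, and
returns a point whose conditional law $\tilde\vartheta$ satisfies
$E\|\tilde\vartheta-\bar\vartheta_T\|_\BL\le1/4$ for every model in the family.
Then $Q\ge\exp(c(\log d)^{6/5})$.
\end{proposition}

\begin{proof}
Take $m=\lfloor(\log d)^{6/5}\rfloor$, $T=1$, $\sigma_0=m^2I$, and let $z_0$,
$b$ and $\sigma$ vanish. The signal is constant in time, so a run of the model
is one evaluation of $\beta$. Let $\sgn z\in\{\pm1\}^m$ be the signs of the
first $m$ coordinates of $z$, and let $\varrho(z)=\min_{j\le m}|z_j|$. For a
permutation $h$ of $\{\pm1\}^m$, put
\[
\beta(z)=\varrho(z)\,h(\sgn z).
\]
This function vanishes on the walls of the orthants and is
$\sqrt m$-Lipschitz. So we may take $\eps=m^{5/2}$.

With probability tending to one, $\varrho(\xi_1)>\sqrt m>\max_j|V_1^j|$, and
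then $\sgn W_1=h(\sgn\xi_1)$. The function
\[
\varphi_W(z)=\min\{1,\varrho(z)\}\,1_{\{h(\sgn z)=\sgn W_1\}}
\]
is $1$-Lipschitz with values in $[0,1]$, and
$E\bar\vartheta_1(\varphi_W)=E\varphi_W(\xi_1)\to1$. For large $d$, the output
$\hat z$ must therefore satisfy $h(\sgn\hat z)=\sgn W_1$ with probability at
least $1/2$.

Now choose $h$ uniformly at random. The law of $W$ is the same for every $h$,
so $W$ is independent of $h$. Each evaluation of $\beta$ reveals at most one
value of $h$. Hence $h^{-1}(\sgn W_1)$ is found with probability at most
$(Q+1)2^{-m}$, and $Q\ge2^{m-1}-1$.
\end{proof}

\section{Rates of convergence and final remarks}

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ with the following property. Assume
\textbf{\textup{NL+PS}}, let $0<\delta\le1/2$, and suppose that (\ref{small})
holds. Then $J\ge T/\delta$ and $\ell$ can be chosen so that a particle of
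Section 4 requires at most $(\Lambda/\delta)^C$ runs of the model, and the
conditional law $\tilde\vartheta_t$ of its position given $W$ satisfies
\[
E\|\tilde\vartheta_t-\bar\vartheta_t\|_\BL\le\delta,\qquad t\in\{t_0,\dots,t_J\}.
\]
At these times, $n$ conditionally independent particles satisfy (\ref{rate}).
\end{theorem}

\begin{proof}
Take $J=\lceil(\Lambda/\delta)^{C_1}\rceil$, with $C_1$ so large that
Proposition \ref{discrete} applies and its last term is at most $\delta/2$.
Then take $\ell=C_2\log(\Lambda/\delta)$, with $C_2$ so large that the bound in
Proposition \ref{track} is at most $\delta/4$. For $c$ small enough,
(\ref{small}) implies \textbf{SN}, and the two propositions give the stated
accuracy. The cost $J(M+1)$ is bounded by a fixed polynomial in $\Lambda$, $J$
and $e^\ell$. Finally, the conditional variance of the empirical mean in
(\ref{rate}) is at most $1/n$.
\end{proof}

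The logarithm of the dimension enters (\ref{small}) only when $\ell$ is chosen
to absorb a polynomial factor. Theorem \ref{key} and Corollary \ref{cor} do not
involve the dimension at all. For fixed $\eps\le c_0\kappa^{-2}$, Corollary
\ref{cor} shows that the discrete filter of any square-integrable function of
$X$ is a polynomial of degree $O(1/\eps)$ in the observations, up to a relative
error $\exp(-c/(\kappa\sqrt\eps))$ in $L^2(P^\tau)$. For the models of Remark
\ref{examples}, this holds uniformly in $d$, $m$, $T$ and $\tau$.

Several questions remain open. We do not know whether Theorem \ref{main} holds
when $\eps$ is a small constant. For a large constant it is expected to fail.
Indeed, a static signal observed through a multiple of $z^{\otimes3}/d$,
truncated outside $\{|z|\le2\sqrt d\}$, has bounded $\eps$, and this is the
spiked tensor problem in a regime that is believed to be hard \cite{kwb}. The
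exponent in our cost bound is large and has not been optimised. Each particle
revisits its whole past, so the cost per unit time grows polynomially with $T$.
Finally, our conditions exclude unstable signals on long time intervals, for
which $\kappa$ grows exponentially with $T$.

\end{document}
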